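# A short proof of Habermann's theorem on the truncation error of Sturm–Liouville Green's functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Habermann found the asymptotic error made by truncating the eigenfunction expansion of the Green's function of a regular Sturm–Liouville problem. We prove her theorem from two short lemmas, without estimating any individual eigenfunction. The proof needs only continuous coefficients, which answers her question whether the $C^2$ hypothesis can be relaxed. A separate short computation gives her three theorems on classical orthogonal polynomials and answers her question about the Laguerre case.

## 1. The theorem

Let $p,q,w$ be real continuous functions on $[a,b]$, with $p,w>0$. Consider the problem
$$
-(p\phi')'+q\phi=\lambda w\phi,\qquad
\alpha_1\phi(a)+\alpha_2\phi'(a)=0,\qquad
\beta_1\phi(b)+\beta_2\phi'(b)=0,
$$
where $(\alpha_1,\alpha_2)$ and $(\beta_1,\beta_2)$ are nonzero real vectors, and $\phi,p\phi'\in C^1$. The endpoint $a$ is called *Dirichlet* if $\alpha_2=0$, and $b$ is called Dirichlet if $\beta_2=0$.

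Let $\lambda_0<\lambda_1<\cdots\to\infty$ be the eigenvalues, and let the real eigenfunctions $\phi_n$ form an orthonormal basis of $L^2(w\,dx)$. Put
$$
r=\sqrt{pw},\qquad c=\int_a^b\sqrt{w/p}\,dx,\qquad
T_N(x,y)=\sum_{n>N}\frac{\phi_n(x)\phi_n(y)}{\lambda_n}\quad(N\text{ large}),
$$
and
$$
\kappa(x,y)=
\begin{cases}
1&\text{if }x=y\in(a,b),\\
2&\text{if }x=y\text{ is an endpoint that is not Dirichlet},\\
0&\text{otherwise.}
\end{cases}
$$

**Theorem 1.** *For all $x,y\in[a,b]$,*
$$
\lim_{N\to\infty}N\,T_N(x,y)=\frac{c\,\kappa(x,y)}{\pi^2\,r(x)}.
$$

### Previous work

With the extra assumption $p,w\in C^2$, this is the main theorem of Habermann [9, Theorem 1.1]. Hers is the only proof of it that I know in the literature. It has three stages:

1. The Liouville transformation puts the equation in normal form.
2. The Prüfer substitution and Sturm's oscillation theorem give asymptotics of $\lambda_n$ and $\phi_n$, for four types of boundary conditions.
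3. Four trigonometric model problems are solved. One is taken from Foster and Habermann [7]. Another is treated by derivative bounds, the Arzelà–Ascoli theorem and the method of moments. The other two are deduced from these.

The third stage can be shortened by summation by parts, as in Section 3 below. The first two stages then remain, and they need regularity. For a merely continuous weight, the sequence of normalised eigenfunctions can even be unbounded (Gekhtman [8]).

The closest related results are the local Weyl laws of Borthwick, Harrell and Jones [4] and of Bifulco and Kerner [3]. They give the Cesàro limit of $\phi_n(x)^2$ on metric graphs with $p=w=1$, using heat kernel asymptotics and Karamata's theorem. There is also a general theory of the asymptotics of Weyl functions and spectral functions for rough coefficients, due to Kac, Everitt, Kasahara, Atkinson, Bennewitz and others; see [1, 2, 6].

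### What is new

The contribution is a short, complete proof of Theorem 1 that uses none of the three stages above. It treats all boundary conditions together and quotes no spectral asymptotics and no Tauberian theorem. Even Weyl's law for the eigenvalues is obtained along the way. Since no coefficient is differentiated, the $C^2$ hypothesis of [9] disappears.

The underlying ideas are classical, and I do not claim the two lemmas as new facts. Reading spectral asymptotics from the resolvent on the negative axis is Carleman's method [5]. The Riccati equation is a standard tool for Weyl functions, as in Atkinson's work [1]. Lemma 3 is a form of the Hardy–Littlewood Tauberian theorem, proved here by Karamata's approximation idea [10].

### Background used

Let $k$ be positive with $k^2>-\lambda_0$. Let $u,v$ be nonzero real solutions of
$$
(pf')'=(q+k^2w)f,
$$
where $u$ satisfies the boundary condition at $a$ and $v$ the one at $b$. The only Sturm–Liouville theory we need is the textbook description of the Green's function at $\lambda=-k^2$. It is symmetric, and for $x\le y$,
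$$
G_k(x,y)=\frac{u(x)v(y)}{p\,(u'v-uv')}=\sum_{n\ge0}\frac{\phi_n(x)\phi_n(y)}{\lambda_n+k^2}.\tag{1}
$$
The first expression is variation of constants, and its denominator is a nonzero constant. The second is the bilinear expansion whose truncation is being studied. It converges uniformly by Mercer's theorem, since $G_k$ is the continuous kernel of a positive operator.

## 2. Proof of Theorem 1

**Lemma 2.** *As $k\to\infty$,*
$$
kG_k(x,y)\to g(x,y):=\frac{\kappa(x,y)}{2r(x)}\qquad\text{for all }x,y\in[a,b],
$$
*and $kG_k(x,x)$ is bounded uniformly in $x$.*

*Proof.* The function $m=pu'/(ku)$ satisfies the Riccati equation
$$
p\,m'=k(R^2-m^2),\qquad\text{where }R=\sqrt{pw+pq/k^2}\to r\text{ uniformly}.\tag{2}
$$
Its initial value is $m(a)=+\infty$ if $a$ is Dirichlet, and $m(a)=O(1/k)$ otherwise.

Put $\rho=\frac13\min r$, and take $k$ so large that $R\ge2\rho$ and $m(a)>-\rho$. By (2), $m'>0$ wherever $m=-\rho$, so $m$ stays above $-\rho$. Hence $(\log|u|)'=km/p$ is bounded below. So $u$ has no zero in $(a,b]$, and $m$ is finite there.

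Let $a<y<x\le b$. Let $R_-$ and $R_+$ be the minimum and maximum of $R$ on $[y,x]$, and put $\tau(t)=\int_y^t ds/p(s)$. The functions
$$
z_-=R_-\tanh(kR_-\tau-1),\qquad z_+=R_+\coth(kR_+\tau)
$$
solve (2) with $R$ replaced by $R_-$ and $R_+$ respectively. Since $\tanh1>\frac12$, we have $z_-(y)<-\rho<m(y)<z_+(y+)=\infty$. Comparison of scalar differential equations therefore gives
$$
z_-(x)\le m(x)\le z_+(x).
$$
Take $y=x-\delta$, let $k\to\infty$, and then let $\delta\to0$. As $r$ is uniformly continuous, $m\to r$ uniformly on compact subsets of $(a,b]$.

By reflection, $\tilde m=-pv'/(kv)$ has the same properties with $a$ and $b$ exchanged. Now (1) reads
$$
kG_k(x,x)=\frac1{m(x)+\tilde m(x)}.
$$
The denominator tends to $2r(x)$ in the interior and to $r(x)$ at an endpoint that is not Dirichlet. It is $\infty$ at a Dirichlet endpoint. This gives the limit on the diagonal.

For large $k$, we have $m>2\rho$ on the right half of $[a,b]$ and $\tilde m>2\rho$ on the left half. So $m+\tilde m>\rho$ everywhere, which gives the uniform bound.

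Finally, for $x<y$,
$$
kG_k(x,y)=kG_k(y,y)\,\frac{u(x)}{u(y)}=kG_k(y,y)\exp\Big(-k\int_x^y\frac mp\Big).
$$
This tends to $0$, because $m>-\rho$ and Fatou's lemma give $\liminf\int_x^y m/p\ge\int_x^y r/p>0$. ∎

**Lemma 3.** *Let $d_n\ge0$, and suppose that $k\sum_n d_n/(\lambda_n+k^2)\to A<\infty$ as $k\to\infty$. Then*
$$
\frac1k\sum_{\lambda_n\le k^2}d_n\to\frac{2A}\pi
\qquad\text{and}\qquad
k\sum_{\lambda_n>k^2}\frac{d_n}{\lambda_n}\to\frac{2A}\pi.\tag{3}
$$

*Proof.* Deleting finitely many terms changes none of the limits, so assume that all $\lambda_n>0$. On the compact interval $[0,\infty]$, let $\mu_k$ be the measure with mass $kd_n/(\lambda_n+k^2)$ at $\sqrt{\lambda_n}/k$ for each $n$. Let
$$
d\mu=\frac{2A}{\pi}\,\frac{dt}{1+t^2},\qquad f_s(t)=\frac{1+t^2}{s^2+t^2}\quad(s>0).
$$
The hypothesis, with $sk$ in place of $k$, says that
$$
\int f_s\,d\mu_k=k\sum_n\frac{d_n}{\lambda_n+s^2k^2}\to\frac As=\int f_s\,d\mu.
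$$

The closed linear span of the $f_s$ in $C[0,\infty]$ contains $f_1=1$ and separates points. It is an algebra, because
$$
(s^2-\sigma^2)f_sf_\sigma=(s^2-1)f_s-(\sigma^2-1)f_\sigma
$$
and $f_\sigma\to f_s$ uniformly as $\sigma\to s$. By the Stone–Weierstrass theorem it is all of $C[0,\infty]$.

The total masses $\int f_1\,d\mu_k$ converge, so it follows that $\mu_k\to\mu$ weakly. Since $\mu(\{1\})=0$, we get $\int f\,d\mu_k\to\int f\,d\mu$ for every bounded $f$ that is continuous except at $1$. The choices $f=(1+t^2)\mathbf 1_{t\le1}$ and $f=(1+t^{-2})\mathbf 1_{t>1}$ give (3). ∎

*Proof of Theorem 1.* By (1), Lemma 2 and bounded convergence,
$$
k\sum_n\frac1{\lambda_n+k^2}=\int_a^b kG_k(x,x)\,w(x)\,dx\to\int_a^b\frac{w}{2r}\,dx=\frac c2.
$$
So the first limit in (3), with $d_n=1$ and $k=\sqrt{\lambda_N}$, gives
$$
\frac{N}{\sqrt{\lambda_N}}\to\frac c\pi.\tag{4}
$$

Next take $d_n=(\phi_n(x)\pm\phi_n(y))^2$. By (1) and Lemma 2, the hypothesis of Lemma 3 holds with $A=g(x,x)+g(y,y)\pm2g(x,y)$. Apply the second limit in (3) with each sign, subtract, and divide by $4$. With $k=\sqrt{\lambda_N}$, this gives
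$$
\sqrt{\lambda_N}\;T_N(x,y)\to\frac2\pi\,g(x,y)=\frac{\kappa(x,y)}{\pi r(x)}.\tag{5}
$$
Multiplying (4) and (5) proves the theorem. ∎

Habermann's theorem on the Karhunen–Loève expansion of Brownian motion [9, Theorem 1.2] is the case $p=w=1$, $q=0$, $\phi(0)=\phi'(1)=0$. In that case $NT_N$ is the covariance of her centred Gaussian fluctuation process.

## 3. Complement: the classical orthogonal polynomials

This section is independent of Section 2. It proves the three companion theorems of [9] at once, from the classical asymptotic formulas that are also quoted there. The data are as follows.

| $Y_n$ | Interval | $r(x)$ | $\lambda_n$ | $(\ell,\sigma)$ |
|---|---|---|---|---|
| $H_n$ | $\mathbb R$ | $e^{-x^2}$ | $2n$ | $(\sqrt2,\frac12)$ |
| $L_n^{(\alpha)}$, $\alpha>-1$ | $(0,\infty)$ | $x^{\alpha+1/2}e^{-x}$ | $n$ | $(1,\frac12)$ |
| $P_n^{(\alpha,\beta)}$, $\alpha,\beta\in\mathbb R$ | $(-1,1)$ | $(1-x)^{\alpha+1/2}(1+x)^{\beta+1/2}$ | $n(n+\alpha+\beta+1)$ | $(1,1)$ |

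In each case $\sqrt{\lambda_n}=\ell n^\sigma(1+O(1/n))$. The normalising constants $M_n$ are, respectively,
$$
2^nn!\sqrt\pi,\qquad\frac{\Gamma(n+\alpha+1)}{n!},\qquad
\frac{2^{\alpha+\beta+1}\,\Gamma(n+\alpha+1)\,\Gamma(n+\beta+1)}{n!\,(2n+\alpha+\beta+1)\,\Gamma(n+\alpha+\beta+1)}.
$$
They are positive for large $n$. Put $\phi_n=Y_n/\sqrt{M_n}$ and define $T_N$ as before.

**Theorem 4.** *In all three cases, for fixed $x,y$ in the interval,*
$$
T_N(x,y)=\frac{\mathbf 1_{x=y}}{\pi\,r(x)\sqrt{\lambda_N}}+O\Big(\frac1{\lambda_N}\Big).
$$

This contains [9, Theorems 1.3–1.5] and adds an error term on the diagonal. For Laguerre polynomials and $x\ne y$, it gives $N^\gamma T_N(x,y)\to0$ for every $\gamma<1$. Habermann proved this for $\gamma<\frac12$ and asked whether it holds for all $\gamma<1$ [9, end of §3.2].

*Proof.* For fixed $x$, the formulas in Szegő [11, (8.22.8), Theorems 8.22.1 and 8.21.8] give
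$$
Y_n(x)=B_n\,r(x)^{-1/2}\big(\cos\theta_n(x)+O(n^{-\sigma})\big),
$$
where, respectively,
$$
\begin{aligned}
B_n&=n!/\Gamma(\tfrac n2+1), &\theta_n(x)&=x\sqrt{2n}-\tfrac{n\pi}2,\\
B_n&=\pi^{-1/2}n^{\alpha/2-1/4}, &\theta_n(x)&=2\sqrt{nx}-\tfrac{\alpha\pi}2-\tfrac\pi4,\\
B_n&=\big(2^{\alpha+\beta+1}/(\pi n)\big)^{1/2}, &\theta_n(x)&=\big(n+\tfrac{\alpha+\beta+1}2\big)\arccos x-\tfrac{\alpha\pi}2-\tfrac\pi4.
\end{aligned}
$$
In each case Stirling's formula gives $B_n^2/M_n=\frac2\pi\,\ell\sigma n^{\sigma-1}(1+O(1/n))$. With $\psi_n^\pm=\theta_n(x)\pm\theta_n(y)$, we obtain
$$
\frac{\phi_n(x)\phi_n(y)}{\lambda_n}
=\frac{\sigma\,n^{-1-\sigma}}{\pi\ell\sqrt{r(x)r(y)}}\Big(\cos\psi_n^-+\cos\psi_n^++O(n^{-\sigma})\Big).
$$

Sum over $n>N$. The error terms contribute $O(N^{-2\sigma})=O(1/\lambda_N)$. If $x=y$, then $\cos\psi_n^-=1$. This yields the main term, since $\sum_{n>N}\sigma n^{-1-\sigma}=N^{-\sigma}+O(N^{-1-\sigma})$ and $\sigma\le1$.

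It remains to treat $\psi=\psi^+$, and $\psi=\psi^-$ when $x\ne y$. For these phases,
$$
\sum_{j\le n}e^{i\psi_j}=O(n^{1-\sigma}).\tag{6}
$$
Indeed, up to a constant factor, the summand has one of three forms.

- For Jacobi polynomials it is $e^{i\xi j}$ with $0<|\xi|<2\pi$. The geometric sum is bounded.
- For Hermite polynomials and $\psi^+$ it is $(-1)^je^{i\xi\sqrt j}$ with $\xi$ real. Two consecutive terms add up to $O(j^{-1/2})$, so the sum is $O(\sqrt n)$.
- Otherwise it is $e^{i\xi\sqrt j}$ with $\xi\ne0$. The sum differs from $\int_0^ne^{i\xi\sqrt t}\,dt$ by at most the total variation $|\xi|\sqrt n$ of the integrand. The integral equals $\int_0^{\sqrt n}2s\,e^{i\xi s}\,ds=O(\sqrt n)$.

By (6) and summation by parts,
$$
\sum_{n>N}n^{-1-\sigma}\cos\psi_n=O(N^{-2\sigma})+\sum_{n>N}O\big(n^{1-\sigma}n^{-2-\sigma}\big)=O(N^{-2\sigma}),
$$
which completes the proof. ∎
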